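\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algpseudocode}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\prox}{prox}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Random Reshuffling Beats SGD after Few Epochs\\
on Quadratic and Cross-Entropy Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
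\maketitle

\begin{abstract}
On smooth convex finite sums, random-reshuffling SGD is now known to match the worst-case rate of with-replacement SGD, even at the last iterate. Existing bounds show a strict gain only when the number of epochs $K$ grows with the number of components $n$ or with the condition number. \citet{SS21} proved such a barrier for constant stepsizes on quadratics, and conjectured that variable stepsizes cannot remove it. We show that the standard cosine schedule removes it. If the components are convex and $L$-smooth and their average is quadratic, the last iterate after $T=nK$ updates has expected objective gap
\[
O\Bigl(\frac{\sigma_*D}{K\sqrt T}\Bigr)
+\widetilde O\Bigl(\Bigl(\frac{L\sigma_*^2D^4}{T^2}\Bigr)^{1/3}+\frac{LD^2}{T}\Bigr).
\]
Here $D$ is the initial distance and $\sigma_*^2$ is the gradient variance at a minimizer. Neither strong convexity nor the dimension enters. With-replacement SGD cannot improve on $\sigma_*D/\sqrt T$, so for large $n$ reshuffling gains a factor of order $K$. A lower bound for all stable epoch-wise schedules matches all three terms. The upper bound extends to logistic and softmax regression, with $L$ multiplied by the ratio of the gradient covariance to the Hessian at the minimizer.
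\end{abstract}

\section{Introduction}

Training a model on a fixed dataset amounts to solving
\begin{equation}
\min_{\x\in\R^d}f(\x),\qquad f(\x)=\frac1n\sum_{i=1}^nf_i(\x).
\label{eq:problem}
\end{equation}
Let each $f_i$ be convex and $L$-smooth. Write $D$ for the initial distance to a minimizer and $\sigma_*^2$ for the gradient variance there. Stochastic gradient descent (SGD) with independent sampling has error of order $LD^2/T+\sigma_*D/\sqrt T$ after $T$ updates. Implementations usually make $K$ passes over the data instead, each in a fresh random order, so that $T=nK$. This is random reshuffling (RR), and it has long been observed to be faster \citep{Bottou09}.

Recent theory shows that RR is at least not slower. \citet{Liu26}, for an averaged iterate, and \citet{CZ26}, for the last iterate and up to logarithms, proved that a constant stepsize $\eta\lesssim1/L$ gives error of order
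\begin{equation}
\frac{D^2}{\eta T}+\min\{\eta\sigma_*^2,\ \eta^2nL\sigma_*^2\}.
\label{eq:known}
\end{equation}
For $\eta\ge1/(nL)$ this is the SGD bound. After tuning, it is smaller than the SGD rate only when $K\gtrsim nL^2D^2/\sigma_*^2$, which is far beyond the usual training budget.

Restricting attention to quadratics did not appear to help. \citet{SS21} proved that on strongly convex quadratics, RR with a constant stepsize has no significant worst-case advantage until $K$ exceeds the condition number. They conjectured that variable stepsizes do not change this. The motivating question of the subject therefore remains:
\emph{is RR provably faster than SGD at large stepsizes, after a number of epochs that depends neither on $n$ nor on the conditioning?}

\subsection{Our Contribution}

The answer is yes for quadratic objectives, and the method is plain RR-SGD with the cosine schedule of \citet{LH17}. Theorem~\ref{thm:main} shows that for an initial stepsize $\eta$ as large as $1/L$, up to logarithms,
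\begin{equation}
\E[f(\x_{K+1}^1)-f(\x_*)]\le
O\Bigl(\frac{D^2}{\eta T}+\frac{\eta\sigma_*^2}{K^2}\Bigr)+\widetilde O(\eta^2L\sigma_*^2).
\label{eq:informal}
\end{equation}
Compared with \eqref{eq:known}, one noise term is divided by $K^2$ and the other by $n$. We complement this bound in four ways.
\begin{enumerate}
\item The tuned rate is $\sigma_*D/(K\sqrt T)$ plus terms of order $T^{-2/3}$ (Corollary~\ref{cor:tuned}). With-replacement SGD stays at $\sigma_*D/\sqrt T$ for all fixed stepsize schedules and averaging weights (Proposition~\ref{prop:sgd}).
\item No stable epoch-wise schedule does better, up to logarithms (Theorem~\ref{thm:lower}). This determines the minimax last-iterate rate of RR-SGD on convex quadratics over such schedules.
\item With restarts, the bound refutes the conjecture of \citet{SS21} for RR (Corollary~\ref{cor:strong}).
\item The same bound holds for logistic and softmax regression, with $L$ replaced by $\gamma L$, where $\gamma$ compares the gradient covariance with the Hessian at the minimizer. With no assumption on this ratio, we still improve on $\sigma_*D/\sqrt T$ once $K$ exceeds $LD^2$ by logarithmic factors. The threshold given by \eqref{eq:known} is at least $nLD^2$.
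\end{enumerate}

\textbf{Technical contribution.}
Stability arguments bound the sampling bias by $O(\eta\sigma_*^2)$, which is the very term we need to remove. Expansions in $\eta nL$ are more accurate, but they require small steps. Two ingredients give the needed accuracy at large steps.
\begin{itemize}
\item \textbf{A second-moment bound for the sampling error.}
We generate each permutation by independent arrival times. The effect of the components that remain unvisited is then a centered sum. Its cross terms are bounded by the squared distance that two neighboring trajectories lose during an epoch, and this telescopes for every $\eta\le1/L$.
\item \textbf{Removing the linear response to the noise.}
We subtract from the iterate an explicit process, driven by the gradients at the minimizer and damped by the Hessian there. The cosine schedule makes this process small at the end of the run. The remainder behaves like SGD with variance about $\eta L\sigma_*^2$ in place of $\sigma_*^2$. For cross-entropy this holds globally, without assuming that the iterate is near the minimizer.
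\end{itemize}

\section{Related Work}

Table~\ref{tab:rates} lists the tuned rates that are most directly comparable with ours.

\begin{table}[t]
\centering\small
\caption{Expected objective gap after $T=nK$ updates, up to logarithmic factors and without strong convexity. Components are convex and $L$-smooth. The common term $LD^2/T$ and the trivial cap $LD^2$ are omitted. All rows after the first concern RR.}
\label{tab:rates}
\begin{tabular}{llll}
\toprule
\textbf{Objective}&\textbf{Reference}&\textbf{Rate}&\textbf{Output}\\
\midrule
General&With-replacement SGD&$\frac{\sigma_*D}{\sqrt T}$&Average\\[4pt]
General&\citet{Liu26}&$\min\bigl\{\frac{\sigma_*D}{\sqrt T},(\frac{nL\sigma_*^2D^4}{T^2})^{1/3}\bigr\}$&Average\\[4pt]
General&\citet{CZ26}&$\min\bigl\{\frac{\sigma_*D}{\sqrt T},(\frac{nL\sigma_*^2D^4}{T^2})^{1/3}\bigr\}$&Last\\[2pt]
\midrule
Quadratic&\textbf{Corollary~\ref{cor:tuned}, Theorem~\ref{thm:lower}}&$\frac{\sigma_*D}{K\sqrt T}+(\frac{L\sigma_*^2D^4}{T^2})^{1/3}$ (tight)&Last\\[4pt]
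Cross-entropy&\textbf{Corollary~\ref{cor:tuned}}&$\frac{\sigma_*D}{K\sqrt T}+(\frac{\gamma L\sigma_*^2D^4}{T^2})^{1/3}$&Last\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Convergence of shuffling methods.}
Under strong convexity, \citet{GOP21} obtained an asymptotic advantage for RR using diminishing steps and averaging, and \citet{HS19} gave finite-epoch bounds. The rate $1/(nK)^2+1/(nK^3)$ is due to \citet{RGP20} and \citet{AYS20} for quadratic averages, and to \citet{Li26} for averages with a Lipschitz Hessian. Some of these results allow varying steps and every $K\ge1$, but their constants grow polynomially with the condition number. \citet{KR23} observed that epoch-based noise produces little variance in flat directions. \citet{Perko25} studied a continuous-time approximation with additive bridge noise. Our continuous-time representation is exact.

\paragraph{Smooth convex objectives and the last iterate.}
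\citet{MKR20} obtained the term $\eta^2nL\sigma_*^2$ for $\eta\lesssim1/(nL)$, and \citet{LZ24} extended it to the last iterate. Large steps were treated by \citet{NJN19} under bounded gradients, and then by \citet{Liu26} and \citet{CZ26}. \citet{LGH26} allow varying steps at the last iterate, with noise terms of the same two types as in \eqref{eq:known}.

\paragraph{Lower bounds and epoch dependence.}
The quadratic lower bounds of \citet{SS20,SS21} assume a constant stepsize. Two of the three instances behind Theorem~\ref{thm:lower} adapt their constructions. \citet{Liu26} showed that \eqref{eq:known} is tight for constant steps and uniform averaging over all smooth convex problems, using asymmetric piecewise quadratic functions. This is why we impose structure on the objective.

\paragraph{Tools taken from earlier work.}
Controlling RR through nonexpansive updates follows \citet{NJN19}, \citet{Liu26} and \citet{CZ26}, and Lemma~\ref{lem:self} is an analogue of the gradient-moment recursion of the last of these. The leave-two-out identity in Lemma~\ref{lem:loo} is standard in algorithmic stability \citep{BKZ20}. Comparison with a linearized recursion goes back at least to \citet{PJ92}, and with the Hessian set to zero our linear process is the shift used by \citet{MKR20}. The comparison of Hessians for logistic losses is in the spirit of \citet{Bach10}. The use of a Moreau envelope with a shrinking parameter as a last-iterate potential is due to \citet{GS26} and \citet{CR26}.

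\section{Preliminary}

\paragraph{Notation.}
We write $[n]=\{1,\dots,n\}$ and use the Euclidean norm. For $H\succeq0$, let $\|u\|_H^2=\ip{u}{Hu}$. The symbols $\lesssim$, $\asymp$, $O$ and $C$ involve universal constants only. Logarithmic factors are hidden only by $\widetilde O$.

\paragraph{Objective.}
We study \eqref{eq:problem} from a deterministic initial point $\x_1^1$, under the following assumptions.

\begin{assumption}[Minimizer]\label{ass:min}
The function $f$ attains its minimum at some $\x_*\in\R^d$.
\end{assumption}

\begin{assumption}[Convexity and smoothness]\label{ass:smooth}
Every $f_i$ is convex and has an $L$-Lipschitz gradient.
\end{assumption}

\begin{assumption}[Structure]\label{ass:structure}
One of the following holds.
\begin{itemize}
\item[\textup{(Q)}] The average $f$ is quadratic. The components need not be.
\item[\textup{(CE)}] $f_i(\x)=\log\sum_{c=1}^m e^{\ip{a_{ic}}{\x}}+\frac\lambda2\|\x\|^2$, where $\lambda\ge0$ and $\|a_{ic}\|^2+\lambda\le L$ for all $i,c$.
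\end{itemize}
\end{assumption}

Case (Q) contains least squares and ridge regression. Case (CE) is logistic or softmax regression with $m$ classes: for a feature map $\varphi$ and data $(z_i,y_i)$, take $a_{ic}=\varphi(z_i,c)-\varphi(z_i,y_i)$. Define
\[
D=\|\x_1^1-\x_*\|,\quad g_i=\nabla f_i(\x_*),\quad
\Sigma=\frac1n\sum_{i=1}^ng_ig_i^\top,\quad
\sigma_*^2=\operatorname{tr}\Sigma,\quad H=\nabla^2f(\x_*).
\]
The matrix $H$ may be singular. In case (Q) we set $m=\gamma=1$. In case (CE), given the initial stepsize $\eta$, let $\gamma\ge1$ be any number with
\begin{equation}
\Sigma\preceq\gamma\Bigl(H+\frac{1}{\eta n}I\Bigr).
\label{eq:gamma}
\end{equation}
It suffices that $\Sigma\preceq\gamma H$. This is a natural condition, since for a well-specified unregularized model the population versions of $\Sigma$ and $H$ are equal. The choice $\gamma=1+\eta n\sigma_*^2$ is admissible for all data. Finally, put
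\[
T=nK,\qquad\Lambda=1+\log(mT),\qquad\bar L=\gamma L\Lambda^3.
\]

\section{RR-SGD and Main Result}

\begin{algorithm}[ht]
\caption{RR-SGD with epoch-wise stepsizes}\label{alg:rr}
\begin{algorithmic}[1]
\State \textbf{input:} $\x_1^1\in\R^d$ and $\eta_1,\dots,\eta_K\ge0$
\For{$k=1,\dots,K$}
\State Draw a uniform permutation $\pi_k$ of $[n]$, independent of the past
\State $\x_k^{i+1}=\x_k^i-\eta_k\nabla f_{\pi_k^i}(\x_k^i)$ for $i=1,\dots,n$, and $\x_{k+1}^1=\x_k^{n+1}$
\EndFor
\State \textbf{return} $\x_{K+1}^1$
\end{algorithmic}
\end{algorithm}

We run Algorithm~\ref{alg:rr} with the cosine schedule
\begin{equation}
\eta_k=\frac\eta2\Bigl(1+\cos\frac{\pi(k-1)}K\Bigr).
\label{eq:cosine}
\end{equation}
With $j=K+1-k$ this equals $\eta\sin^2(\pi j/(2K))$. The proof uses only the resulting bounds
\begin{equation}
\eta_k\le\eta,\qquad \frac{\eta j^2}{K^2}\le\eta_k\le\frac52\cdot\frac{\eta j^2}{K^2}.
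\label{eq:decay}
\end{equation}

\subsection{Last-Iterate Convergence Guarantee}

\begin{theorem}\label{thm:main}
There are universal constants $c_0,C_0>0$ such that the following holds under Assumptions~\ref{ass:min}--\ref{ass:structure}. For all $n,K\ge1$ and $0<\eta\le c_0/\bar L$, Algorithm~\ref{alg:rr} with the schedule \eqref{eq:cosine} satisfies
\[
\E[f(\x_{K+1}^1)-f(\x_*)]\le
C_0\Bigl(\frac{D^2}{\eta T}+\frac{\eta\sigma_*^2}{K^2}+\eta^2\bar L\sigma_*^2\Bigr).
\]
\end{theorem}

\paragraph{The two noise terms.}
The term $\eta\sigma_*^2/K^2$ is a variance. In flat directions, the vectors $g_i$ nearly cancel over each epoch. In sharp directions they do not cancel, but the iterate remembers only the final epochs, whose stepsize is of order $\eta/K^2$. The term $\eta^2\bar L\sigma_*^2$ accounts for the differences in curvature between components and, in case (CE), for the variation of the Hessian.

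\begin{corollary}\label{cor:tuned}
Let Assumptions~\ref{ass:min}--\ref{ass:structure} hold and let $D>0$.
\begin{itemize}
\item[\textup{(a)}] In case \textup{(Q)}, or in case \textup{(CE)} with $\Sigma\preceq\gamma H$, the choice
$\eta=\min\bigl\{\frac{c_0}{\bar L},(\frac{D^2}{\bar L\sigma_*^2T})^{1/3},\frac{KD}{\sigma_*\sqrt T}\bigr\}$ gives
\begin{equation}
\E[f(\x_{K+1}^1)-f(\x_*)]\lesssim
\frac{\sigma_*D}{K\sqrt T}+\Bigl(\frac{\bar L\sigma_*^2D^4}{T^2}\Bigr)^{1/3}+\frac{\bar LD^2}T.
\label{eq:tuned}
\end{equation}
\item[\textup{(b)}] In case \textup{(CE)} with arbitrary $\Sigma$, let $K\ge\Lambda^3LD^2$. A suitable $\eta$ gives \eqref{eq:tuned} with $\bar L=L\Lambda^3$ and with the additional term $\frac{\sigma_*D}{\sqrt T}(\Lambda^3LD^2/K)^{1/4}$.
\end{itemize}
\end{corollary}

Suppose that $\sigma_*^2T\ge\bar L^2D^2$. Up to the factor $\bar L/L$, this says that the noise term dominates the SGD rate. Then \eqref{eq:tuned} is smaller than $\sigma_*D/\sqrt T$ by a factor of order
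\[
\min\Bigl\{K,\ \Bigl(\frac{\sigma_*^2T}{\bar L^2D^2}\Bigr)^{1/6}\Bigr\}.
\]
For fixed $K$ and large $n$ this factor is $K$, with no logarithmic loss.

\begin{corollary}\label{cor:strong}
Under Assumptions~\ref{ass:min} and~\ref{ass:smooth}, let $f$ be quadratic and $\mu$-strongly convex. Run $N$ consecutive cosine cycles of $K_0$ epochs each, with $\eta=4C_0/(\mu nK_0)$. Suppose that $\eta\le c_0/\bar L$, where $\bar L=L(1+\log(nK_0))^3$. Then the final iterate has expected gap at most
\[
2^{-N}\bigl(f(\x_1^1)-f(\x_*)\bigr)
+C\Bigl(\frac{\sigma_*^2}{\mu nK_0^3}+\frac{\bar L\sigma_*^2}{\mu^2n^2K_0^2}\Bigr).
\]
\end{corollary}

\paragraph{The conjecture of Safran and Shamir.}
Let $\kappa=L/\mu$, and use their normalization $\|g_i\|\le G$ and $\|\nabla f(\x_1^1)\|\le G$. Take $K=NK_0$ epochs in total, with $N$ a sufficiently large multiple of $\log(nK)$. When $nK$ exceeds $\kappa$ by logarithmic factors, their constant-step lower bound \citep[Theorem~2]{SS21} and Corollary~\ref{cor:strong} read, respectively,
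\[
\Omega\Bigl(\frac{G^2}{\mu nK}\min\Bigl\{1,\frac\kappa{nK}+\frac{\kappa^2}{K^2}\Bigr\}\Bigr)
\qquad\text{and}\qquad
\widetilde O\Bigl(\frac{G^2}{\mu nK}\Bigl(\frac\kappa{nK}+\frac1{K^2}\Bigr)\Bigr).
\]
If $K\le\kappa\le n/K$, the second is smaller by a factor $K^2$, up to logarithms. Hence their RR lower bound does not extend to variable stepsizes.

\subsection{Lower Bounds}

Let $\mathcal Q$ be the class of instances with $n\ge2$ convex quadratic $L$-smooth components, $\sigma_*\le\sigma$, and initial distance at most $D$.

\begin{theorem}\label{thm:lower}
For every $K\ge1$ and every deterministic schedule $\eta_1,\dots,\eta_K\in[0,2/L]$, there is an instance in $\mathcal Q$ on which Algorithm~\ref{alg:rr} satisfies
\[
\E[f(\x_{K+1}^1)-f(\x_*)]\gtrsim
\min\Bigl\{LD^2,\ \frac{\sigma D}{K\sqrt T}+\Bigl(\frac{L\sigma^2D^4}{T^2}\Bigr)^{1/3}+\frac{LD^2}T\Bigr\}.
\]
If $n\eta_KL\ge1$, there is also an instance in $\mathcal Q$ with expected gap $\gtrsim\eta_K\sigma^2$.
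\end{theorem}

The value $LD^2$ is attained by not moving, so the first statement matches \eqref{eq:tuned} up to logarithms. The second shows that Theorem~\ref{thm:main} fails for constant steps and for linear decay, where $\eta_K=\eta/K$.

The next statement uses classical arguments. We include it so that the comparison with SGD does not rest on upper bounds alone.

\begin{proposition}\label{prop:sgd}
Consider $T=nK$ indices drawn independently and uniformly from $[n]$.
\begin{itemize}
\item[\textup{(a)}] There is an instance in $\mathcal Q$ on which SGD has expected gap at least $\frac14\min\{LD^2,\sigma D/\sqrt T\}$, for all deterministic stepsizes and every fixed affine combination of its iterates.
\item[\textup{(b)}] Let $n=24r^4K^3$ for a positive integer $r$. There is a family of binary logistic regression problems with $L=1$, $\Sigma=H$ and $\sigma_*\asymp D\asymp1$ with the following property. Every method that sees only the sampled functions, and not their indices, has expected gap $\gtrsim T^{-1/2}$ on some member of the family.
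\end{itemize}
\end{proposition}

\section{Theoretical Proof}

The proof of Theorem~\ref{thm:main} has four steps. Section~\ref{sec:clocks} represents RR by independent arrival times. Section~\ref{sec:linear} subtracts the linear response to the noise. Section~\ref{sec:drift} bounds the drift of the remainder, and Section~\ref{sec:together} converts this into a last-iterate bound. The lemmas and the other results are proved in Appendix~\ref{app:proofs}.

We center the components at the minimizer:
\[
h_i(u)=f_i(\x_*+u)-f_i(\x_*)-\ip{g_i}u,\qquad h(u)=\frac1n\sum_ih_i(u)=f(\x_*+u)-f(\x_*).
\]
The last equality uses $\sum_ig_i=0$. Each $h_i$ is convex and $L$-smooth, with minimum $h_i(0)=0$. Fix $0<\epsilon\le1/\Lambda$, to be chosen in Section~\ref{sec:together}, and assume
\begin{equation}
\gamma\Lambda\eta L\le(\epsilon/200)^2.
\label{eq:small}
\end{equation}
No constant in Lemmas~\ref{lem:loo}--\ref{lem:R} depends on $\epsilon$. Errors will be measured against
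\[
\alpha=\frac{\gamma\Lambda}\epsilon\,\eta^2L\sigma_*^2+\frac{LD^2}{T^2}+\frac{\eta\sigma_*^2}{\Lambda K^2}.
\]

\subsection{Independent Arrival Times and Leave-One-Out Estimates}\label{sec:clocks}

Let $t_{k,i}$, for $k\in[K]$ and $i\in[n]$, be independent and uniform on $(k-1,k)$. Applying the update for $f_i$ at time $t_{k,i}$ produces the law of Algorithm~\ref{alg:rr}. Let $\x_*+X_t$ be the iterate after all updates up to time $t$, so that $\x_*+X_K=\x_{K+1}^1$. Let $\cF_k$ be generated by the arrival times of the first $k$ epochs.

For $t\in(k-1,k)$, let $X_t^{-i}$ be the state obtained when the update for $f_i$ is skipped in epoch $k$ only. This process is independent of $t_{k,i}$ and agrees with $X_t$ for $t<t_{k,i}$. Define
\[
G_i(t)=\nabla h_i(X_t^{-i}),\qquad \zeta_i(t)=\frac{\one\{t_{k,i}>t\}}{k-t}-1,\qquad
U_t=\frac1n\sum_i\zeta_i(t)G_i(t),
\]
\[
Q(t)=\frac1n\sum_i\E\|G_i(t)\|^2,\qquad Q_k=\int_{k-1}^kQ(t)\,dt,\qquad B_k=Q_k+\sigma_*^2.
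\]
The vector $U_t$ is the error caused by drawing the next component from the unvisited ones only.

\begin{lemma}\label{lem:loo}
For $t\in(k-1,k)$ we have $\E[U_t\mid\cF_{k-1}]=0$ and
\begin{equation}
\frac1n\sum_i\E\|X_t-X_t^{-i}\|^2\le2\eta_k^2B_k.
\label{eq:stab}
\end{equation}
Moreover,
\begin{equation}
\int_{k-1}^k(k-t)\,\E\|U_t\|^2\,dt\le\frac{Q_k+2\eta_kLB_k}n.
\label{eq:U}
\end{equation}
\end{lemma}

In \eqref{eq:U}, the variance $\sigma_*^2$ appears only with the factor $\eta_kL$, and no condition on $\eta_knL$ is needed.

\subsection{Removing the Linear Response}\label{sec:linear}

Let $S(t)=\eta_K+n\int_t^K\eta_{\lceil s\rceil}\,ds$, which is essentially the sum of the remaining stepsizes. Put
\[
\xi_t=-\sum_{(k,i):\,t_{k,i}\le t}\eta_k\,e^{-(S(t_{k,i})-S(t))H}g_i,\qquad Y_t=X_t-\xi_t.
\]
In epoch $k$, the remainder $Y$ has velocity $n\eta_kH\xi_t$ between arrivals, and at time $t_{k,i}$ it jumps by $-\eta_kG_i(t_{k,i})$. The vectors $g_i$ have disappeared from the jumps. Write
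\[
\Delta(t)=\E h(Y_t),\qquad\Delta_k=\int_{k-1}^k\Delta(t)\,dt.
\]
Each map $u\mapsto u-\eta_k\nabla h_i(u)$ is nonexpansive and fixes $0$, and $\sum_i\|g_i\|\le n\sigma_*$. Hence, surely,
\begin{equation}
\|\xi_t\|\le\eta T\sigma_*,\qquad\|X_t\|\le D+\eta T\sigma_*,\qquad\|Y_t\|\le\rho:=D+2\eta T\sigma_*.
\label{eq:crude}
\end{equation}

\begin{lemma}\label{lem:xi}
For all $t$, $\E\xi_t=0$ and $\E\|\xi_t\|_H^2\le\eta\sigma_*^2/2$. At the final time,
$\E\|\xi_K\|_H^2\lesssim\eta\sigma_*^2/K^2$.
\end{lemma}

The departure of $h$ from a quadratic is measured by
\[
r(y,\xi)=h(y+\xi)-h(y)-h(\xi)-\ip{H\xi}y.
\]
Apart from the existence of $H$, Assumption~\ref{ass:structure} is used only in the next lemma.

\begin{lemma}\label{lem:defect}
For every $t$ and every random vector $Z$ with $\|Z\|\le\rho$, which may depend on $\xi_t$,
\begin{equation}
\E|r(Z,\pm\xi_t)|\le\epsilon\,\E h(Z)+C\alpha.
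\label{eq:defect}
\end{equation}
Moreover,
\begin{equation}
\E h(X_t)\le4\Delta(t)+2\E\|\xi_t\|_H^2+C\alpha.
\label{eq:XY}
\end{equation}
\end{lemma}

\begin{lemma}[Self-bounding estimates]\label{lem:self}
Let $\alpha_k=\alpha+\epsilon\Delta_k/\Lambda$. For $t\in(k-1,k)$,
\[
\Lambda\eta\,Q(t)\lesssim\epsilon\Delta(t)+\alpha_k,\qquad
\Lambda\eta\,Q_k+\Lambda\eta^2LB_k\lesssim\alpha_k.
\]
\end{lemma}

\subsection{Drift of the Remainder}\label{sec:drift}

For $t\in(k-1,k)$ define
\[
V_k=\sup_{s\in[k-1,k]}\E\bigl\|Y_s-\E[Y_s\mid\cF_{k-1}]\bigr\|^2,\qquad
R(t)=\min\Bigl\{\sqrt{V_k\,\E\|U_t\|^2},\ 3\eta_k\sqrt{Q(t)B_k}\Bigr\}.
\]
The first entry of the minimum uses the centering of $U_t$. The second is a stability bound, which is needed near the end of an epoch, when few components remain.

\begin{lemma}\label{lem:drift}
Let $\Psi_t(y)$ be an $\cF_{k-1}$-measurable $C^1$ function on $[k-1,k]\times\R^d$. Suppose that it and its first derivatives are bounded on bounded sets by deterministic constants. Suppose also that $\nabla\Psi_t=\beta_tP_t$, where $\beta_t>0$ is deterministic, $P_t$ is $1$-Lipschitz, and $Z_t:=Y_t-P_t(Y_t)$ satisfies $\|Z_t\|\le\rho$. Then $t\mapsto\E\Psi_t(Y_t)$ is absolutely continuous, and almost everywhere
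\[
\frac d{dt}\E\Psi_t(Y_t)\le\E(\partial_t\Psi_t)(Y_t)
+n\eta_k\beta_t\Bigl[(1+\epsilon)\E h(Z_t)-\Delta(t)+C\bigl(\epsilon\Delta(t)+\alpha_k\bigr)+R(t)\Bigr].
\]
\end{lemma}

We apply this lemma twice. The first application, to the squared distance from a gradient flow, bounds $V_k$ and yields the following estimate.

\begin{lemma}\label{lem:R}
For every $k$, $\int_{k-1}^kR(t)\,dt\lesssim\epsilon\Delta_k+\alpha$. In the last epoch, $R(t)\lesssim\epsilon\Delta(t)+\alpha_K$ pointwise.
\end{lemma}

\subsection{Putting Together}\label{sec:together}

The second application is to the Moreau envelope $\cM_S(y)=\min_z\{h(z)+\|y-z\|^2/(2S)\}$, whose properties are recalled in Appendix~\ref{app:tools}. Take $\Psi_t=\cM_{S(t)}$. Then $\beta_t=1/S(t)$ and $Z_t=\prox_{S(t)h}(Y_t)$, so $\|Z_t\|\le\|Y_t\|\le\rho$. Put
\[
\Phi(t)=\E\cM_{S(t)}(Y_t),\qquad w(t)=\frac{n\eta_{\lceil t\rceil}}{S(t)}=-\frac{S'(t)}{S(t)}.
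\]
We have $0\le\Phi\le\Delta$. By \eqref{eq:decay}, $S(0)\ge\eta T/3$ and $\eta_K\ge\eta/K^2$. Therefore
\begin{equation}
\Phi(0)\le\frac{D^2}{2S(0)}\lesssim\frac{D^2}{\eta T},\qquad
\int_0^Kw=\log\frac{S(0)}{\eta_K}\le\log(1+TK^2)\le3\Lambda.
\label{eq:weights}
\end{equation}
Since $(\partial_t\Psi_t)(Y_t)=w(t)\|Y_t-Z_t\|^2/(2S(t))$ and $h(Z_t)\le h(Y_t)$, Lemma~\ref{lem:drift} gives, in epoch $k$,
\begin{equation}
\Phi'+w(\Delta-\Phi)\le Cw\,(\epsilon\Delta+\alpha_k+R).
\label{eq:ode}
\end{equation}

We claim that for every $k$,
\begin{equation}
\int_{k-1}^kw\,(\alpha_k+R)\lesssim\int_{k-1}^kw\,(\epsilon\Delta+\alpha).
\label{eq:claim}
\end{equation}
If $k<K$, the weight $w$ varies over the epoch by the factor $S(k-1)/S(k)\le1+\eta_k/\eta_{k+1}\le11$. The integrated bound of Lemma~\ref{lem:R} then gives \eqref{eq:claim}. If $k=K$, then $w(t)=1/(K-t+1/n)\ge1/2$, and so
\[
\frac{\epsilon\Delta_K}\Lambda\int_{K-1}^Kw\le3\epsilon\Delta_K\le6\epsilon\int_{K-1}^Kw\Delta.
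\]
The pointwise bound of Lemma~\ref{lem:R} then gives \eqref{eq:claim}.

Let $J=\int_0^Kw\Delta$, which is finite by \eqref{eq:crude}. Integrating \eqref{eq:ode} shows that for a universal $C_1\ge1$ and all $t\in[0,K]$,
\[
\Phi(t)+\int_0^tw(\Delta-\Phi)\le\Gamma:=\Phi(0)+C_1(\epsilon J+\Lambda\alpha).
\]
Both terms on the left are nonnegative, so each is at most $\Gamma$. By \eqref{eq:weights},
\[
J=\int_0^Kw(\Delta-\Phi)+\int_0^Kw\Phi\le\Gamma+3\Lambda\Gamma\le4\Lambda\Gamma.
\]
Now choose $\epsilon=1/(8C_1\Lambda)$. Condition \eqref{eq:small} becomes $\eta\le c_0/\bar L$ with $c_0=(1600C_1)^{-2}$. Also $C_1\epsilon J\le\Gamma/2$, which gives
\[
\Phi(K)\le\Gamma\le2\Phi(0)+2C_1\Lambda\alpha.
\]
Since $S(K)=\eta_K\le1/L$, inequality \eqref{eq:envelope} gives $\Delta(K)\le2\Phi(K)$. By \eqref{eq:XY} and Lemma~\ref{lem:xi},
\[
\E h(X_K)\lesssim\frac{D^2}{\eta T}+\frac{\eta\sigma_*^2}{K^2}+\Lambda\alpha,
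\qquad
\Lambda\alpha=8C_1\eta^2\bar L\sigma_*^2+\frac{\Lambda LD^2}{T^2}+\frac{\eta\sigma_*^2}{K^2}.
\]
Finally $\Lambda L\le1/\eta$, so $\Lambda LD^2/T^2\le D^2/(\eta T)$. This proves Theorem~\ref{thm:main}.\qed

\section{Discussion}

On quadratic objectives, the long wait before reshuffling pays off comes from the constant stepsize. Under cosine decay, RR gains a factor of order $K$ over with-replacement SGD until it reaches the rate $T^{-2/3}$, and this is optimal up to logarithms. The same upper bound holds for cross-entropy when the gradient covariance is controlled by the Hessian.

The comparisons here are worst-case statements about the training objective, and the constants have not been optimized. We do not know whether the factor $\Lambda^3$ can be removed, or whether the dependence on $\gamma$ is necessary. Theorem~\ref{thm:lower} does not cover stepsizes that vary within an epoch or exceed $2/L$. To extend Theorem~\ref{thm:main} to another smooth convex loss, it is enough to prove Lemma~\ref{lem:defect} for that loss.

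\appendix

\section{Technical Facts}\label{app:tools}

We use the following standard facts; for the convex analysis see \citet{BC17}.

\paragraph{Smooth convex functions.}
Let $\phi$ be convex and $L$-smooth with $\min\phi=0$, and let $0\le\tau\le1/L$. Then
\begin{align}
\|u-\tau\nabla\phi(u)-u'+\tau\nabla\phi(u')\|^2&\le\|u-u'\|^2-\tfrac\tau L\|\nabla\phi(u)-\nabla\phi(u')\|^2,\label{eq:contract}\\
\|\nabla\phi(u)\|^2&\le2L\phi(u),\label{eq:selfbound}\\
\ip{\nabla\phi(u')}{u-z}&\ge\phi(u)-\phi(z)-\tfrac L2\|u-u'\|^2.\label{eq:three}
\end{align}
The first two follow from co-coercivity. For the third, bound $\phi(u)$ from above by smoothness at $u'$, and $\phi(z)$ from below by convexity at $u'$.

\paragraph{Moreau envelope.}
The function $\cM_S(y)$ is $C^1$ in $(S,y)$ for $S>0$. If $z=\prox_{Sh}(y)$ is the minimizer in its definition, then
\[
\nabla\cM_S(y)=\frac{y-z}S,\qquad\partial_S\cM_S(y)=-\frac{\|y-z\|^2}{2S^2}.
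\]
Both $y\mapsto z$ and $y\mapsto y-z$ are $1$-Lipschitz and fix $0$. For $S\le1/L$, smoothness, Young's inequality and \eqref{eq:selfbound} give
\begin{equation}
h(y)\le h(z)+\frac{\|\nabla h(z)\|^2}{2L}+L\|y-z\|^2\le2h(z)+L\|y-z\|^2\le2\cM_S(y).
\label{eq:envelope}
\end{equation}

\paragraph{Bernstein's inequality.}
Consider a sum of independent centered variables, each bounded by $b$ in absolute value, with total variance at most $v$. Its absolute value exceeds $\sqrt{2vu}+\frac23bu$ with probability at most $2e^{-u}$.

\paragraph{Gibbs inequality.}
For probability vectors $p>0$ and $p'$ and a function $y$ on the same finite set,
\begin{equation}
\E_{p'}y\le\log\E_pe^y+\KL(p'\|p)\le\log\E_pe^y+\E_p(p'/p-1)^2.
\label{eq:gibbs}
\end{equation}

\section{Missing Proofs}\label{app:proofs}

When the epoch $k$ is fixed, we write $t_i=t_{k,i}$. Almost surely the arrival times are distinct, and then $X_{t_i-}=X_{t_i}^{-i}$.

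\subsection{Proof of Lemma~\ref{lem:loo}}

The variable $\zeta_i(t)$ is a function of $t_i$ with $\E\zeta_i(t)=0$ and $\E\zeta_i(t)^2\le1/(k-t)$. It is independent of $(G_i(t),\cF_{k-1})$, so $\E[U_t\mid\cF_{k-1}]=0$.

The paths $X$ and $X^{-i}$ agree before $t_i$, and at time $t_i$ they separate by $\delta_i=\eta_k\|G_i(t_i)+g_i\|$. Afterwards they apply the same nonexpansive maps. Thus $\|X_t-X_t^{-i}\|\le\delta_i$. Since the process $G_i(\cdot)$ is independent of $t_i$,
\begin{equation}
\frac1n\sum_i\E\delta_i^2\le2\eta_k^2(Q_k+\sigma_*^2)=2\eta_k^2B_k.
\label{eq:delta}
\end{equation}
This proves \eqref{eq:stab}.

For $i\ne j$, let $X^{-ij}$ skip both updates in epoch $k$, and put $G_{ij}(t)=\nabla h_i(X_t^{-ij})$. We drop the argument $t$. The quantities $\zeta_i,G_{ij},G_j$ do not involve $t_j$, so $\E[\zeta_i\zeta_j\ip{G_{ij}}{G_j}]=0$. The quantities $\zeta_j,G_i-G_{ij},G_{ji}$ do not involve $t_i$, so $\E[\zeta_i\zeta_j\ip{G_i-G_{ij}}{G_{ji}}]=0$. Hence
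\[
\E\ip{\zeta_iG_i}{\zeta_jG_j}
=\E\ip{\zeta_i(G_i-G_{ij})}{\zeta_j(G_j-G_{ji})}
\le\frac{\E\|G_i-G_{ij}\|^2+\E\|G_j-G_{ji}\|^2}{2(k-t)}.
\]
The last step uses the independence of $\zeta_i$ and $G_i-G_{ij}$. Adding the diagonal terms gives
\begin{equation}
n^2(k-t)\,\E\|U_t\|^2\le nQ(t)+\sum_j\sum_{i\ne j}\E\|G_i(t)-G_{ij}(t)\|^2.
\label{eq:cross}
\end{equation}
Since $G_i-G_{ij}$ is independent of $t_i$,
\[
\int_{k-1}^k\E\|G_i(t)-G_{ij}(t)\|^2dt=\E\|\nabla h_i(X_{t_i-})-\nabla h_i(X^{-j}_{t_i-})\|^2.
\]
Fix $j$ and consider the squared norms on the right, before taking expectations. Those with $t_i<t_j$ vanish. By \eqref{eq:contract}, each of the others is at most $L/\eta_k$ times the decrease of $\|X-X^{-j}\|^2$ at time $t_i$. Their sum over $i\neq j$ is therefore at most $L\delta_j^2/\eta_k$. Integrating \eqref{eq:cross} and using \eqref{eq:delta} proves \eqref{eq:U}.\qed

\subsection{Proof of Lemma~\ref{lem:xi}}

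Fix $t$ and $a\in\R^d$. Put $b(s)=\one\{s\le t\}e^{-(S(s)-S(t))H}a$ and $\bar b_k=\int_{k-1}^kb$. Then
$\ip a{\xi_t}=-\sum_{k,i}\eta_k\ip{b(t_{k,i})}{g_i}$ is a sum of independent terms. Its mean is zero because $\sum_ig_i=0$, and
\begin{equation}
\E\ip a{\xi_t}^2=\sum_kn\eta_k^2\int_{k-1}^k\|b(s)-\bar b_k\|_\Sigma^2\,ds.
\label{eq:var}
\end{equation}
For $\nu\ge0$, let $\psi_\nu(s)=\one\{s\le t\}e^{-\nu(S(s)-S(t))}$, and let $\Var_k\psi_\nu$ be its variance for $s$ uniform on $(k-1,k)$. We claim that
\begin{equation}
\nu\sum_kn\eta_k^2\Var_k\psi_\nu\le\frac\eta2,\qquad\sum_k\Var_k\psi_\nu\le\frac12.
\label{eq:psi}
\end{equation}
For the first bound, use $\Var_k\psi_\nu\le\int_{k-1}^k\psi_\nu^2$ and substitute $u=S(s)-S(t)$. The sum is then at most $\eta\int_0^\infty\nu e^{-2\nu u}du\le\eta/2$. For the second, $\psi_\nu$ takes values in $[0,1]$, so $\Var_k\psi_\nu$ is at most a quarter of its oscillation on epoch $k$. The total variation of $\psi_\nu$ is at most $2$.

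If $a$ is a unit eigenvector of $H$ with eigenvalue $\nu$, then \eqref{eq:var} gives
\[
\nu\,\E\ip a{\xi_t}^2=\|a\|_\Sigma^2\cdot\nu\sum_kn\eta_k^2\Var_k\psi_\nu.
\]
Summing over an orthonormal eigenbasis proves $\E\|\xi_t\|_H^2\le\eta\sigma_*^2/2$.

Now let $t=K$. It suffices to improve the first bound in \eqref{eq:psi} to $O(\eta/K^2)$. By the same computation, epoch $K$ contributes at most $\eta_K/2\lesssim\eta/K^2$. Let $k<K$ and $j=K+1-k\ge2$. Throughout epoch $k$, \eqref{eq:decay} gives
\[
u=S(s)-S(K)\ge\frac{n\eta}{K^2}\sum_{l<j}l^2\gtrsim\frac{n\eta j^3}{K^2},
\qquad\text{and hence}\qquad n^2\eta_k^3\lesssim\frac\eta{K^2}u^2.
\]
The Poincar\'e inequality on a unit interval gives $\Var_k\psi_\nu\le\int_{k-1}^k(\psi_\nu')^2=(\nu n\eta_k)^2\int_{k-1}^k\psi_\nu^2$. Therefore
\[
\nu\sum_{k<K}n\eta_k^2\Var_k\psi_\nu
\le\sum_{k<K}\nu^3n^2\eta_k^3\int_{k-1}^k\psi_\nu^2\,n\eta_k\,ds
\lesssim\frac\eta{K^2}\int_0^\infty\nu^3u^2e^{-2\nu u}du\lesssim\frac\eta{K^2}.
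\]
This completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:defect}}

We prove \eqref{eq:defect} together with
\begin{equation}
\E h(\pm\xi_t)\le\E\|\xi_t\|_H^2+C\alpha.
\label{eq:hxi}
\end{equation}
These two bounds imply \eqref{eq:XY}, because $h\ge0$ gives
\[
h(X_t)\le h(Y_t+\xi_t)+h(Y_t-\xi_t)=2h(Y_t)+h(\xi_t)+h(-\xi_t)+r(Y_t,\xi_t)+r(Y_t,-\xi_t).
\]
In case (Q), $h=\frac12\|\cdot\|_H^2$ and $r=0$, so both bounds are immediate. Assume (CE).

\paragraph{Step 1: an inequality for one softmax.}
Let $p>0$ be a probability vector on $[m]$, and let $\ell(y)=\log\E_pe^y$. Let $y,z$ be functions on $[m]$ with $\E_py=\E_pz=0$ and $\max|z|\le\omega\le\epsilon/8$. We claim that
\begin{equation}
0\le\ell(z)\le\E_pz^2,\qquad
|\ell(y+z)-\ell(y)-\ell(z)-\E_p[yz]|\le\epsilon\,\ell(y)+\frac{32\omega^2}\epsilon\E_pz^2.
\label{eq:softmax}
\end{equation}
No bound on $y$ is assumed. The first part follows from $0\le e^s-1-s\le s^2$ for $|s|\le1$.

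For the second part, let $p_s\propto pe^{sy}$ and $q_s\propto pe^{z+sy}$, and put $\chi=e^{z-\ell(z)}-1-z$. Taylor's formula gives $\ell(y)=\int_0^1(1-s)\Var_{p_s}y\,ds$ and
\[
\ell(y+z)-\ell(y)-\ell(z)-\E_p[yz]=\int_0^1(1-s)\bigl(\Var_{q_s}y-\Var_{p_s}y\bigr)ds+\E_p[\chi y].
\]
The ratio $q_s/p_s$ lies in $[e^{-2\omega},e^{2\omega}]$. Since $\Var y=\min_c\E(y-c)^2$, the two variances agree up to the same factors. The integral is therefore at most $(e^{2\omega}-1)\ell(y)\le\frac\epsilon2\ell(y)$ in absolute value.

Next, $\E_p\chi=0$ and $|\chi|\le(z-\ell(z))^2+\ell(z)\le2z^2+2\E_pz^2$. Hence $|\chi|\le4\omega^2\le\epsilon/2$ and $\E_p\chi^2\le16\omega^2\E_pz^2$. In particular, $p(1\pm2\chi/\epsilon)$ are probability vectors. Applying \eqref{eq:gibbs} to both gives
\[
|\E_p[\chi y]|\le\frac\epsilon2\ell(y)+\frac2\epsilon\E_p\chi^2,
\]
which proves \eqref{eq:softmax}.

\paragraph{Step 2: the linear response barely changes the logits.}
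Let $p^i_c\propto e^{\ip{a_{ic}}{\x_*}}$ and $\bar a_i=\sum_cp^i_ca_{ic}$. Then $g_i=\bar a_i+\lambda\x_*$. Since these vectors sum to zero, $g_i=\bar a_i-\frac1n\sum_j\bar a_j$. Thus $\|g_i\|\le2\sqrt L$ and $\sigma_*^2\le L$.

Fix $a=a_{ic}$. After centering, the independent summands of $\ip a{\xi_t}$ are bounded by $4\eta L$. Insert \eqref{eq:gamma} into \eqref{eq:var}, expand in an eigenbasis of $H$, and use both parts of \eqref{eq:psi}. This gives
\[
\E\ip a{\xi_t}^2\le\gamma\|a\|^2\sup_{\nu\ge0}\sum_kn\eta_k^2\Bigl(\nu+\frac1{\eta n}\Bigr)\Var_k\psi_\nu\le\gamma\eta L.
\]
Put $\omega=22\sqrt{\gamma\Lambda\eta L}$. By \eqref{eq:small}, $\omega\le\epsilon/8$ and $\sqrt{6\gamma\Lambda\eta L}+8\Lambda\eta L\le\omega/2$. Bernstein's inequality with $u=3\Lambda$ and a union bound show that the event
\[
\mathcal G=\Bigl\{\max_{i,c}|\ip{a_{ic}}{\xi_t}|\le\omega/2\Bigr\}
\]
fails with probability at most $2nme^{-3\Lambda}\le T^{-2}$.

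\paragraph{Step 3: conclusion.}
For fixed $i$, write $\hat u(c)=\ip{a_{ic}-\bar a_i}u$ and take $p=p^i$. Then
\[
h_i(u)=\ell(\hat u)+\tfrac\lambda2\|u\|^2,\qquad \ip{u}{\nabla^2f_i(\x_*)u'}=\E_p[\hat u\hat u']+\lambda\ip u{u'}.
\]
The ridge term contributes nothing to $r$. On $\mathcal G$ we have $\max|\hat\xi_t|\le\omega$, so averaging \eqref{eq:softmax} over $i$ gives
\[
|r(Z,\pm\xi_t)|\le\epsilon h(Z)+\frac{32\omega^2}\epsilon\|\xi_t\|_H^2,\qquad h(\pm\xi_t)\le\|\xi_t\|_H^2.
\]
By Lemma~\ref{lem:xi}, $\omega^2\E\|\xi_t\|_H^2/\epsilon\lesssim\alpha$.

Outside $\mathcal G$, use $h(\xi)\le\frac L2\|\xi\|^2$ and
\[
|r(y,\xi)|=\Bigl|\int_0^1\!\!\int_0^1\ip y{(\nabla^2h(sy+s'\xi)-H)\xi}\,ds\,ds'\Bigr|\le L\|y\|\|\xi\|.
\]
By \eqref{eq:crude}, the complement of $\mathcal G$ contributes at most $L\rho^2/T^2\lesssim LD^2/T^2+\eta^2L\sigma_*^2\le\alpha$ to either expectation. This proves \eqref{eq:defect} and \eqref{eq:hxi}.\qed

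\subsection{Proof of Lemma~\ref{lem:self}}

We have $\|G_i(t)\|^2\le2\|\nabla h_i(X_t)\|^2+2L^2\|X_t-X_t^{-i}\|^2$. Using \eqref{eq:selfbound} and \eqref{eq:stab}, and then \eqref{eq:XY} and Lemma~\ref{lem:xi},
\[
Q(t)\le4L\,\E h(X_t)+4\eta^2L^2(Q_k+\sigma_*^2)\le CL\bigl(\Delta(t)+\eta\sigma_*^2+\alpha\bigr)+4\eta^2L^2Q_k.
\]
Integrate over the epoch and absorb the last term, using $4\eta^2L^2\le1/2$. This gives
\[
Q_k\lesssim L(\Delta_k+\eta\sigma_*^2+\alpha),\qquad Q(t)\lesssim L(\Delta(t)+\Delta_k+\eta\sigma_*^2+\alpha).
\]
Multiply by $\Lambda\eta$. The claims follow from $\Lambda\eta L\le\epsilon^2\le\epsilon/\Lambda$ and $\Lambda\eta^2L\sigma_*^2\le\alpha$.\qed

\subsection{Proof of Lemma~\ref{lem:drift}}

Let $\xi^{-i}$ omit the summand $(k,i)$ of $\xi$, and put $Y^{-i}=X^{-i}-\xi^{-i}$. This process is independent of $t_i$ and agrees with $Y$ before $t_i$. At time $t_i$, the value $\Psi_t(Y_t)$ jumps by $I_i(t_i)$, where
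\[
I_i(s)=\Psi_s\bigl(Y_s^{-i}-\eta_kG_i(s)\bigr)-\Psi_s(Y_s^{-i})
\le-\eta_k\beta_s\ip{G_i(s)}{P_s(Y_s^{-i})}+\frac{\eta_k^2\beta_s}2\|G_i(s)\|^2.
\]
By independence, $\E[\one\{t_i\le t\}I_i(t_i)]=\int_{k-1}^t\E I_i(s)\,ds$. Together with the motion between arrivals, this shows that $\E\Psi_t(Y_t)$ is absolutely continuous.

Since $Y_t=Y_t^{-i}$ on $\{t_i>t\}$, independence also gives
\begin{equation}
\E\ip{G_i(t)}{P_t(Y_t^{-i})}=\E\bigl[(1+\zeta_i(t))\ip{G_i(t)}{P_t(Y_t)}\bigr].
\label{eq:palm}
\end{equation}
Write $v_t=\frac1n\sum_iG_i(t)$. Adding the contributions of the jumps and of the continuous motion,
\begin{equation}
\frac d{dt}\E\Psi_t(Y_t)\le\E(\partial_t\Psi_t)(Y_t)
+n\eta_k\beta_t\Bigl[-\E\ip{v_t-H\xi_t}{Y_t-Z_t}-\E\ip{U_t}{P_t(Y_t)}+\frac{\eta_k}2Q(t)\Bigr].
\label{eq:generator}
\end{equation}
We bound the three terms in the bracket. The third is $O(\epsilon\Delta(t)+\alpha_k)$ by Lemma~\ref{lem:self}.

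For the first term, apply \eqref{eq:three} to $h_i$ with $u'=X_t^{-i}$, $u=X_t$ and $z=Z_t+\xi_t$. Averaging over $i$ and using the definition of $r$,
\[
\ip{v_t-H\xi_t}{Y_t-Z_t}\ge h(Y_t)-h(Z_t)+r(Y_t,\xi_t)-r(Z_t,\xi_t)-\frac L{2n}\sum_i\|X_t-X_t^{-i}\|^2.
\]
By \eqref{eq:defect}, \eqref{eq:stab} and Lemma~\ref{lem:self}, the expectation is at least $(1-\epsilon)\Delta(t)-(1+\epsilon)\E h(Z_t)-C\alpha_k$.

It remains to show that $|\E\ip{U_t}{P_t(Y_t)}|\le R(t)$. Since $\E[U_t\mid\cF_{k-1}]=0$, we may subtract $P_t(\E[Y_t\mid\cF_{k-1}])$ from $P_t(Y_t)$. Cauchy--Schwarz then gives the bound $\sqrt{V_k\E\|U_t\|^2}$. Alternatively, \eqref{eq:palm} gives
\[
\E\ip{U_t}{P_t(Y_t)}=\frac1n\sum_i\E\ip{G_i(t)}{P_t(Y_t^{-i})-P_t(Y_t)}.
\]
Here $\|Y_t-Y_t^{-i}\|\le\delta_i+\eta_k\|g_i\|$. Cauchy--Schwarz and \eqref{eq:delta} give the bound $3\eta_k\sqrt{Q(t)B_k}$. Substituting these estimates into \eqref{eq:generator} proves the lemma.\qed

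\subsection{Proof of Lemma~\ref{lem:R}}

Let $R_k=\int_{k-1}^kR$, which is finite by the second entry in the definition of $R$. Put $\theta=e^{-3\Lambda}\le1/(\Lambda K^2)$. Use the first entry of the minimum on $(k-1,k-\theta)$ and the second on $(k-\theta,k)$. Since $\int_{k-1}^{k-\theta}dt/(k-t)=3\Lambda$, Cauchy--Schwarz and \eqref{eq:U} give
\[
R_k\le\sqrt{\frac{3\Lambda V_k(Q_k+2\eta_kLB_k)}n}+3\eta_k\sqrt{\theta Q_kB_k}.
\]
The last term is $O(\eta Q_k+\theta\eta\sigma_*^2)$, and $\theta\eta\sigma_*^2\le\alpha$. By Lemma~\ref{lem:self},
\begin{equation}
R_k\lesssim\sqrt{\frac{\alpha_kV_k}{n\eta_k}}+\alpha_k.
\label{eq:RV}
\end{equation}

To bound $V_k$, let $u_t$ solve $\dot u_t=-(1+\epsilon)n\eta_k\nabla h(u_t)$ with $u_{k-1}=Y_{k-1}$. This path is $\cF_{k-1}$-measurable. Its norm is nonincreasing, so $\|u_t\|\le\rho$. Apply Lemma~\ref{lem:drift} to $\Psi_t(y)=\frac12\|y-u_t\|^2$, for which $\beta_t=1$ and $Z_t=u_t$. By convexity,
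\[
\partial_t\Psi_t(y)=(1+\epsilon)n\eta_k\ip{\nabla h(u_t)}{y-u_t}\le(1+\epsilon)n\eta_k\bigl(h(y)-h(u_t)\bigr).
\]
The terms containing $h(u_t)$ cancel, and we obtain
\[
\frac d{dt}\E\|Y_t-u_t\|^2\le Cn\eta_k\bigl(\epsilon\Delta(t)+\alpha_k+R(t)\bigr).
\]
The conditional mean is the best $\cF_{k-1}$-measurable approximation of $Y_t$. Hence
\[
V_k\le\sup_t\E\|Y_t-u_t\|^2\lesssim n\eta_k(\epsilon\Delta_k+\alpha+R_k).
\]
Insert this into \eqref{eq:RV}, and use $\alpha_k\le\epsilon\Delta_k+\alpha$ and Young's inequality. This gives $R_k\lesssim\epsilon\Delta_k+\alpha$.

In the last epoch, $\eta_K\sigma_*^2/\Lambda\lesssim\alpha$ by \eqref{eq:decay}. Young's inequality and Lemma~\ref{lem:self} give
\[
R(t)\le3\eta_K\sqrt{Q(t)B_K}\lesssim\Lambda\eta\,Q(t)+\frac{\eta_K(Q_K+\sigma_*^2)}\Lambda\lesssim\epsilon\Delta(t)+\alpha_K,
\]
which is the second claim.\qed

\subsection{Proofs of Corollaries~\ref{cor:tuned} and~\ref{cor:strong}}

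\paragraph{Corollary~\ref{cor:tuned}.}
In part (a), the choice of $\eta$ makes both noise terms of Theorem~\ref{thm:main} at most $D^2/(\eta T)$. Bounding $1/\eta$ by the sum of the reciprocals of the three candidates gives \eqref{eq:tuned}. When $\sigma_*=0$, candidates with $\sigma_*$ in the denominator are read as $+\infty$.

In part (b), take $\gamma=1+\eta n\sigma_*^2$ and write $L_0=L\Lambda^3$. The stepsize condition becomes $\eta L_0+\eta^2nL_0\sigma_*^2\le c_0$, and the last term of Theorem~\ref{thm:main} becomes $\eta^2L_0\sigma_*^2+\eta^3nL_0\sigma_*^4$. Let $\eta$ be the minimum of the three candidates of part (a), with $2L_0$ in place of $\bar L$, and of
\[
\Bigl(\frac{c_0}{2nL_0\sigma_*^2}\Bigr)^{1/2},\qquad\Bigl(\frac{D^2}{TnL_0\sigma_*^4}\Bigr)^{1/4}.
\]
The stepsize condition holds, and every noise term is again at most $D^2/(\eta T)$. The two new candidates contribute $\sigma_*D/\sqrt T$ times $O((L_0D^2/K)^{1/2})$ and $(L_0D^2/K)^{1/4}$, respectively. The claim follows from $K\ge L_0D^2$.\qed

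\paragraph{Corollary~\ref{cor:strong}.}
Apply Theorem~\ref{thm:main} to each cycle, conditionally on its starting point $\x$. The first term equals $\mu\|\x-\x_*\|^2/4\le\frac12(f(\x)-f(\x_*))$. The other two are of order $\sigma_*^2/(\mu nK_0^3)$ and $\bar L\sigma_*^2/(\mu nK_0)^2$. Summing the geometric series proves the claim.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Put $s_1=\sum_k\eta_k$, $s_2=\sum_k\eta_k^2$ and $S=ns_1\le2T/L$. We repeatedly use $\prod(1-c_l)\ge1-\sum c_l$ for $c_l\in[0,1]$.

\paragraph{Initial error and variance.}
On $\R$, start from $x=D$ and take
\begin{equation}
f_i(x)=\frac\nu2x^2+g_ix,\qquad\sum_ig_i=0,\qquad\frac1n\sum_ig_i^2=\sigma^2,
\label{eq:instance}
\end{equation}
with $\nu=\frac14\min\{L,1/S\}$. The product of all $T$ contraction factors $1-\eta_k\nu$ is at least $3/4$. The final iterate $x$ therefore has $\E x\ge\frac34D$. If $LS\le1$, the gap is $\gtrsim LD^2$ and the first statement follows. Assume from now on that $LS>1$.

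Epoch $k$ multiplies the iterate by a deterministic factor and adds the independent term $-\eta_k\sum_i\omega_ig_{\pi_k^i}$, where $\omega_i=(1-\eta_k\nu)^{n-i}$. Consecutive weights increase by at least $\frac34\eta_k\nu$. With $\bar\omega$ denoting their mean, the variance of the added term is
\begin{equation}
\eta_k^2\,\frac{n\sigma^2}{n-1}\sum_i(\omega_i-\bar\omega)^2\gtrsim\sigma^2\nu^2n^3\eta_k^4.
\label{eq:epochvar}
\end{equation}
Later epochs multiply this term by at least $3/4$, and $\sum_k\eta_k^4\ge s_1^4/K^3$. Hence
\begin{equation}
\frac\nu2\E x^2\gtrsim\frac{D^2}S+\frac{\sigma^2S}{TK^2}\gtrsim\frac{LD^2}T+\frac{\sigma D}{K\sqrt T}.
\label{eq:lb1}
\end{equation}

\paragraph{Bias.}
We now construct an instance with gap $\gtrsim L\sigma^2(s_2/s_1)^2$. This suffices for the first statement. Indeed, $s_2/s_1\ge s_1/K=S/T$, the previous instance has gap $\gtrsim D^2/S$, and
\[
\max\Bigl\{\frac{D^2}S,\frac{L\sigma^2S^2}{T^2}\Bigr\}
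\ge\Bigl(\frac{D^2}S\Bigr)^{2/3}\Bigl(\frac{L\sigma^2S^2}{T^2}\Bigr)^{1/3}
=\Bigl(\frac{L\sigma^2D^4}{T^2}\Bigr)^{1/3}.
\]
For an integer $1\le b\le n/2$, form $\lfloor n/(2b)\rfloor\ge n/(4b)$ groups of $2b$ components. Each group acts on its own coordinates, and the remaining components are zero. In every epoch, the order within a group is uniform. Start at the minimizer $0$, and put $\ell=L/4$.

\emph{Case 1: $Ls_1\le1$.} Let $b=\max\{1,\lfloor1/(2Ls_1)\rfloor\}$. Then $\frac14\le bLs_1\le1$, and $b\le n/2$ because $Ls_1>1/n$. A group consists of $b$ copies of $\frac\ell2x^2+\sigma x$ and $b$ copies of $-\sigma x$.

Epoch $k$ maps $x$ to $(1-\eta_k\ell)^bx+W_k$, where $W_k$ depends only on the order. Use arrival times, and condition on a given component arriving with a fraction $s$ of the epoch left. Each other component comes later with probability $s$, independently. Hence
\[
\E W_k=-\eta_k\sigma b\int_0^1\bigl[(1-s\eta_k\ell)^{b-1}-(1-s\eta_k\ell)^b\bigr]ds
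=-\eta_k^2\sigma\ell b\int_0^1s(1-s\eta_k\ell)^{b-1}ds.
\]
Since $b\ell s_1\le1/4$, all the products involved are at least $3/4$. The final iterate thus satisfies $|\E x|\gtrsim\sigma\ell bs_2\gtrsim\sigma s_2/s_1$. The components of a group sum to $b\ell x^2/2$, so Jensen's inequality gives the required gap.

\emph{Case 2: $Ls_1>1$.} Let $b=1$ and $\delta^2=1/(4Ls_1)$. A group consists of the two functions
\[
\frac\ell2(u+\delta v)^2+\sigma u,\qquad\frac\ell2(u-\delta v)^2-\sigma u.
\]
They are $L$-smooth, and their sum is $\ell(u^2+\delta^2v^2)$. Composing the two updates and averaging over the two orders shows that epoch $k$ maps
\[
\E v\ \longmapsto\ \Bigl(1-\delta^2\bigl[2\eta_k\ell+\eta_k^2\ell^2(1-\delta^2)\bigr]\Bigr)\E v-\eta_k^2\sigma\ell\delta.
\]
Since $\eta_k\ell\le1/2$, the multipliers lie in $[0,1]$ and their product is at least $1-3\delta^2\ell s_1\ge3/4$. At the end, $|\E v|\ge\frac34\sigma\ell\delta s_2$. The gap is therefore $\gtrsim\ell^3\delta^4\sigma^2s_2^2\asymp L\sigma^2(s_2/s_1)^2$.

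\paragraph{The final stepsize.}
For the second statement, take \eqref{eq:instance} with $\nu=1/(4n\eta_K)\le L$. The bound \eqref{eq:epochvar} holds for $k=K$, and it gives a gap $\gtrsim\sigma^2\nu^3n^3\eta_K^4\asymp\eta_K\sigma^2$.\qed

\subsection{Proof of Proposition~\ref{prop:sgd}}

\paragraph{Part (a).}
Take \eqref{eq:instance} with $\nu=\min\{L,\sigma/(D\sqrt T)\}$, and let $i_1,\dots,i_T$ be the sampled indices. By induction, every iterate has the form
\[
x=(1-\nu A)D-\sum_tc_tg_{i_t},\qquad A=\sum_tc_t,
\]
with deterministic $c_t$. Affine combinations preserve this form. By independence and $\sigma^2/T\ge\nu^2D^2$,
\[
\E x^2\ge(1-\nu A)^2D^2+\frac{\sigma^2A^2}T\ge\bigl[(1-\nu A)^2+(\nu A)^2\bigr]D^2\ge\frac{D^2}2.
\]
The gap is therefore at least $\nu D^2/4$.

\paragraph{Part (b).}
We use Assouad's method. Let $d=r^2K^2$, $\delta=1/(12rK)$ and $\vartheta\in\{-1,1\}^d$, and start at $0$. For each $j\in[d]$, take $12r^2K+\vartheta_jr$ copies of $\log(1+e^{-x_j})$ and $12r^2K-\vartheta_jr$ copies of $\log(1+e^{x_j})$. This gives $n$ components in total, with $L=1$. The minimizer has coordinates $\vartheta_j\log\frac{1+\delta}{1-\delta}$. Hence
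\[
\frac16\le D\le\frac14,\qquad\Sigma=H=\frac{1-\delta^2}{4d}I,\qquad\sigma_*^2=\frac{1-\delta^2}4.
\]
Flipping one sign $\vartheta_j$ changes the law of the $T$ sampled functions by a Kullback--Leibler divergence of
\[
\frac{T\delta}d\log\frac{1+\delta}{1-\delta}\le\frac{3T\delta^2}d=\frac12.
\]
By Pinsker's inequality, the total variation distance is at most $1/2$. For uniformly random $\vartheta$, every output $\hat x$ thus has $\Pr(\vartheta_j\hat x_j\le0)\ge1/4$ for each $j$. On this event, coordinate $j$ contributes at least
\[
\frac1d\KL\Bigl(\mathrm{Ber}\bigl(\tfrac{1+\delta}2\bigr)\,\Big\|\,\mathrm{Ber}\bigl(\tfrac12\bigr)\Bigr)\ge\frac{\delta^2}{2d}
\]
to the gap. So for some $\vartheta$, the expected gap is at least $\delta^2/8\asymp T^{-1/2}$.\qed

\end{document}
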